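\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpartir}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\der}{\vdash}
\newcommand{\co}{\colon}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbf{2}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\lift}{\mathsf{lift}}
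\newcommand{\code}{\mathsf{code}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\dua}{\mathsf{dua}}
\newcommand{\fun}{\mathsf{fun}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\case}{\emph{Case}}
\renewcommand{\phi}{\varphi}

\title{Canonicity for Directed Univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Directed univalence states that the morphisms in a universe of
  $\infty$-groupoids are the functions.  It has been validated in models
  and derived from axioms, but these axioms have no computation rules.
  We extend cubical type theory with a directed interval and a universe
  for which directed univalence is a theorem, and we prove canonicity
  for the extension: a natural number that depends only on ordinary and
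  directed names is judgmentally equal to a unique numeral.  The
  universe classifies a strengthened form of covariance, and the proof
  uses computability predicates that are coherent under substitution
  of both kinds of names.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The type theory of Riehl and Shulman~\cite{RS} adds a directed interval
$\DD$ to homotopy type theory, so that a map $\DD \to A$ can be read as
a morphism in $A$.  The directed analogue of the Univalence Axiom asks
for a universe $\Sp$ with
\[
  \Hom_\Sp(X,Y) \simeq (X \to Y).
\]
Such a universe is the $\infty$-category of $\infty$-groupoids, seen
from inside the theory.  Every map $\Sp \to \Sp$ then acts on functions,
just as every map between univalent universes acts on equivalences.

For ordinary univalence this action can be computed: univalence is
provable in cubical type theory~\cite{CCHM}, and Huber~\cite{Huber}
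showed that this theory satisfies canonicity.  The corresponding
problem for directed univalence has remained open.  Weaver and
Licata~\cite{WL} construct a universe of covariant families in
bicubical sets and show that functions are a retract of its morphisms.
To make the retraction an equivalence they need a further principle,
namely that a map of covariant families over $\DD$ is an equivalence if
it is one at both endpoints.  They obtain it semantically, by refining
the universe with the sheaf construction of~\cite{CRS}.  Gratzer,
Weinberger, and Buchholtz~\cite{GWB} prove directed univalence within a
modal type theory, from axioms that include a similar principle.
Neither approach gives computation rules for it.

In this paper we give a type theory in which directed univalence
computes.  It extends cubical type theory by directed names and a type
$\Sp$, with no further axioms and no equality reflection.  We prove two
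things about it.
\begin{enumerate}
\item If $I$ consists of ordinary and directed names and
  $I \der u : \N$, then $I \der u = \suc^n 0 : \N$ for a unique
  $n \in \NN$ (Corollary~\ref{cor:canonicity}).
\item The universe $\Sp$ is univalent, contains $\N$, and is closed
  under $\Sigma$-types and path types.  It is directed univalent, and
  it is Segal and Rezk complete, with composition of morphisms given by
  composition of functions (Theorems~\ref{thm:dua}
  and~\ref{thm:rezk}).
\end{enumerate}
As a by-product, directed univalence holds in plain bicubical sets,
without the sheaf construction (Corollary~\ref{cor:model}).

The argument has two ingredients.  First, we do not try to compute the
missing principle.  We strengthen covariance until the principle is no
longer needed: every line in $\Sp$ comes with a proof that it is the
mapping cylinder of a function.  This condition is a proposition and is
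preserved by the type formers.  Second, we treat the operation $\cov$
which produces this proof as Huber treats composition.  It binds a
name, it is computed by cases on a code, and substituting for names can
change which case applies.  His method is to define computability in
contexts of names and to ask that computing and substituting be
coherent.  Accordingly, we call a code computable if $\cov$ is
computable on every directed line obtained from it by a substitution,
coherently in that substitution.

We use the method in the reduction-free form due to Coquand, Huber, and
Sattler~\cite{CHS}, and we quote their result for the undirected type
formers.  The bicubical setting, and the representation of a function
by a glued line, come from~\cite{WL}.  Our rules for $\Sp$ are a
syntactic form of the universe construction of Licata, Orton, Pitts,
and Spitters~\cite{LOPS}; see~\cite{Riley} for a general syntax for the
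underlying adjoint.  The closest computational result that we know is
that of Cavallo and Harper~\cite{CH}, where lines in a universe
correspond to relations instead of functions.

Section~\ref{sec:theory} presents the type theory.  The computability
predicates are defined in Section~\ref{sec:computability}, and
Section~\ref{sec:soundness} proves their soundness and deduces
canonicity.  Section~\ref{sec:dua} derives directed univalence inside
the theory, and the final section describes what is left open.  We use
the notation of~\cite{CCHM} and basic facts about equivalences
from~\cite{HoTT}.

\section{The Type Theory}
\label{sec:theory}

We start from cubical type theory with $\Pi$, $\Sigma$, $\N$, $\Path$,
$\Glue$, cumulative universes $\U = \U_0, \U_1, \dots$, and composition
with its computation rules.  As in~\cite{CHS}, a \emph{model} is a
category with families with these operations, internal to presheaves on
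name contexts.  The syntax modulo judgmental equality is taken to be
the initial model.  We display rules in the usual way, and all
operations commute with substitution.  We write $=$ for judgmental
equality, $a \approx b$ for the path type, $A \simeq B$ for the type of
equivalences, and $\fib(t,b)$ for the fiber of $t$ over $b$.

\subsection{Directed Names}

A name context $I$ now contains \emph{ordinary} names $i,j$ and
\emph{directed} names $k,l,m$.  Let $\II(I)$ be the free De Morgan
algebra on its ordinary names, and $\DD(I)$ the free bounded
distributive lattice on its directed names.  Substitutions
$f \co J \to I$ respect the two sorts.  For $r \in \DD(I,k)$, writing
$r$ in the form $a \lor (k \land b)$ shows that
\begin{equation}
  \label{eq:linear}
  r = r(k0) \lor (k \land r(k1)).
\end{equation}

The face lattice $\FF(I)$ is generated by $(x=0)$ and $(x=1)$ for all
names $x$ in $I$, subject to $(x=0) \land (x=1) = 0$.  For directed
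terms we put
\[
  (r \lor s = 0) = (r=0) \land (s=0), \qquad
  (r \land s = 0) = (r=0) \lor (s=0),
\]
and dually for $(r=1)$.  A formula is \emph{directed} if it mentions
only directed names; $\theta$ always denotes such a formula.  For a
name $x$ of either sort, $\forall x.\phi$ is the join of the faces
below $\phi$ that do not mention $x$.  It commutes with substitutions
for the other names, and $(\forall x.\phi)g = 1$ if and only if
$\phi(g,x/x) = 1$.

We add two kinds of products.
\begin{mathpar}
  \inferrule{\Gamma, k : \DD \der A}{\Gamma \der (k:\DD) \to A}
  \and
  \inferrule{\Gamma, \theta \der A}{\Gamma \der [\theta] \to A}
\end{mathpar}
Their elements are abstractions of terms in $\Gamma,k:\DD$ and in
$\Gamma,\theta$, respectively.  They satisfy $\beta$ and $\eta$, and
the universes are closed under both.  For $[\theta] \to A$ we usually
leave abstraction and application implicit.  Composition is computed
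pointwise:
\begin{align*}
  \comp^i\,((k:\DD) \to A)\,[\phi \mapsto u]\,u_0
  &= \lambda k.\,\comp^i A\,[\phi \mapsto u\,k]\,(u_0\,k),\\
  \comp^i\,([\theta] \to A)\,[\phi \mapsto u]\,u_0
  &= \lambda_\theta.\,\comp^i A\,[\phi \mapsto u]\,u_0.
\end{align*}
The second equation makes sense because $\theta$ cannot mention $i$.
Both products satisfy function extensionality, by exchanging binders.

\subsection{Cylinders}

This subsection takes place inside the theory described so far.  A type
$B$ is \emph{discrete} if the constant map $B \to (\DD \to B)$ is an
equivalence.  Evaluation at $0$ is a left inverse of this map, so it
suffices that $\beta\,k \approx \beta\,0$ for all $\beta : \DD \to B$
and $k$.  For a directed term $r$, a type $A$ is \emph{$r$-local} if
the constant map
\[
  \eta : A \to ([r=0] \to A)
\]
is an equivalence.  A map is $r$-local if its fibers are.  This is the
analogue of an open modality~\cite{RSS}.

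\begin{lemma}
  \label{lem:local}
  \leavevmode
  \begin{enumerate}
  \item If $\eta$ has a left inverse, then $A$ is $r$-local.  In
    particular, every type $[r=0] \to A$ is $r$-local.
  \item The $r$-local types contain the contractible types and are
    closed under equivalences, $\Sigma$-types, path types, and
    $[\theta] \to -$.  The same holds for the discrete types.
  \item A composite of $r$-local maps is $r$-local.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $\rho$ be a left inverse and $\mu : [r=0] \to A$.  On the
  face $(r=0)$, $\mu$ is $\eta$ applied to its own value, so there
  $\rho\,\mu$ is path equal to that value.  Abstracting gives
  $\eta(\rho\,\mu) \approx \mu$.  For a type $[r=0] \to A$, merging the
  two abstractions is a left inverse.

  (2) Let $G$ be either $[r=0] \to -$ or $\DD \to -$.  Exchanging
  binders exhibits $G((x:A) \times B)$ as a $\Sigma$-type over $GA$,
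  whose fiber over the constant element at $x$ is $GB$.  It also
  identifies $G(x \approx y)$ with the paths between the constants at
  $x$ and $y$, and $G([\theta] \to A)$ with $[\theta] \to GA$.  The
  constant map of the compound type thereby becomes, respectively, a
  map of $\Sigma$-types built from constant maps, the action of a
  constant map on paths, and a constant map applied pointwise.  Each is
  an equivalence if the constant maps involved are.  The cases of
  contractible types and equivalences are immediate.

  (3) A fiber of a composite is a $\Sigma$-type of fibers.
\end{proof}

\begin{definition}
  \label{def:cyl}
  For $T : \DD \to \U$, let $\Cyl(T) : \U_1$ be the type of pairs
  consisting of a discrete type $B : \U$ and maps $\tau_k : T_k \to B$,
  for $k : \DD$, such that $\tau_k$ is $k$-local.  If $\Cyl(T)$ is
  inhabited we call $T$ a \emph{cylinder}.
\end{definition}

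By Lemma~\ref{lem:local}, a line of the form
\begin{equation}
  \label{eq:V}
  V_k = (b:B) \times ([k=0] \to F\,b),
\end{equation}
with $B$ discrete, is a cylinder by means of the first projection.
Following~\cite{RS}, a line $T$ is \emph{covariant} if evaluation
$((k:\DD) \to T_k) \to T_0$ is an equivalence.  Its inverse followed by
evaluation at $1$ is then called \emph{transport}.

\begin{lemma}
  \label{lem:shape}
  Let $(B,\tau) : \Cyl(T)$ and $F\,b = \fib(\tau_0,b)$.
  \begin{enumerate}
  \item We have $T_k \simeq V_k$ over $B$, with $V$ as
    in~\eqref{eq:V}.  In particular, $\tau_1$ is an equivalence.
  \item The line $T$ is covariant, and its transport is
    $\tau_1^{-1} \circ \tau_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The type $T_k$ is the sum of the fibers of $\tau_k$.  By locality
  $\fib(\tau_k,b)$ is equivalent to $[k=0] \to \fib(\tau_k,b)$, which
  is $[k=0] \to F\,b$.  For $k=1$ this type is contractible.

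  (2) By (1), the sections of $T$ form the type
  $(\beta : \DD \to B) \times F(\beta\,0)$.  Evaluation at $0$ sends
  $(\beta,y)$ to $(\beta\,0,y)$, and is an equivalence since $B$ is
  discrete.  For a section $s$, discreteness also gives
  $\tau_1(s\,1) \approx \tau_0(s\,0)$.
\end{proof}

\begin{lemma}
  \label{lem:prop}
  $\Cyl(T)$ is a proposition.
\end{lemma}
\begin{proof}
  Let $(B,\tau) : \Cyl(T)$ and let $B'$ be discrete.  We claim that
  composing with $\tau$ is an equivalence
  \[
    (B \to B') \to ((k:\DD) \to T_k \to B').
  \]
  By Lemma~\ref{lem:shape}, this map is the product over $b : B$ of the
  constant maps
  \[
    B' \to ((k:\DD) \to ([k=0] \to F\,b) \to B').
  \]
  A left inverse sends $h$ to $h\,1\,{\star}$, where $\star$ is the
  empty partial element.  Given $k$ and $\xi : [k=0] \to F\,b$, we can
  restrict $\xi$ to the face $(k \lor m = 0)$.  So
  $\lambda m.\,h\,(k \lor m)\,\xi$ is a line in $B'$ from $h\,k\,\xi$
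  to $h\,1\,{\star}$.  As $B'$ is discrete these two elements are path
  equal, and the left inverse is also a right inverse.

  Now let $(B',\tau')$ be another element of $\Cyl(T)$.  The claim
  yields maps $B \to B'$ and $B' \to B$ commuting with $\tau$ and
  $\tau'$, and shows that they are mutually inverse.  Univalence gives
  $(B,\tau) \approx (B',\tau')$.  Discreteness and locality are
  propositions, so we are done.
\end{proof}

Suppose that $T$ depends on an ordinary name $i$, and let
$c_0 : \Cyl(T(i0))$ and $c_1 : \Cyl(T(i1))$.  With $h$ the proof of
Lemma~\ref{lem:prop} for $T$, and $c = \fil^i\,\Cyl(T)\,[]\,c_0$, we put
\[
  \link^i(T;c_0,c_1) =
  \comp^j\,\Cyl(T)\,[(i=0) \mapsto h\,c\,c_0\,j,\
  (i=1) \mapsto h\,c\,c_1\,j]\,c.
\]
This term of $\Cyl(T)$ depends on $i$, and its endpoints are $c_0$ and
$c_1$.

\subsection{The Universe}

We add a type $\Sp : \U_1$ with two eliminators.  The second one binds
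the name $k$.
\begin{mathpar}
  \inferrule{\Gamma \der X : \Sp}{\Gamma \der \El\,X : \U}
  \and
  \inferrule{\Gamma, k : \DD \der X : \Sp}
  {\Gamma \der \cov^k X : \Cyl(\lambda k.\,\El\,X)}
\end{mathpar}
There are three ways to build an element of $\Sp$, and for each we say
how the eliminators compute.  In the equations for $\cov^k$, all
arguments may depend on $k$.

The first way is \emph{composition}, which $\Sp$ has like any other
type.  Let $X = \comp^i\,\Sp\,[\phi \mapsto u]\,u_0$ and
$W = \fil^i\,\U\,[\phi \mapsto \El\,u]\,(\El\,u_0)$.  Then
\begin{equation}
  \label{eq:comp}
  \begin{aligned}
    \El\,X &= W(i1),\\
    \cov^k X &= \comp^i\,\Cyl(\lambda k.\,W)\,
    [\forall k.\phi \mapsto \cov^k u]\,(\cov^k u_0).
  \end{aligned}
\end{equation}

The second way \emph{lifts paths} from $\U$.
\begin{mathpar}
  \inferrule{\Gamma \der X_0 : \Sp \\ \Gamma \der X_1 : \Sp \\
    \Gamma \der P : \El\,X_0 \approx \El\,X_1 \\ \Gamma \der s : \II}
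  {\Gamma \der \lift\,X_0\,X_1\,P\,s : \Sp}
\end{mathpar}
This element equals $X_0$ for $s=0$ and $X_1$ for $s=1$.  Since $s$
cannot mention $k$, we may put
\begin{equation}
  \label{eq:lift}
  \begin{aligned}
    \El\,(\lift\,X_0\,X_1\,P\,s) &= P\,s,\\
    \cov^k (\lift\,X_0\,X_1\,P\,s) &=
    \link^i(\lambda k.\,P\,i;\ \cov^k X_0,\ \cov^k X_1)(i/s).
  \end{aligned}
\end{equation}

The third way gives a \emph{code} to any closed family that is a
cylinder along every line.  Let $\vec l$ be a possibly empty list of
directed names, and write $\vec l_k$ for
$\vec l_0 \lor (k \land \vec l_1)$, where $\vec l_0$ and $\vec l_1$ are
two copies of $\vec l$.  A \emph{declaration} consists of
\begin{gather*}
  \vec l \der D, \qquad \vec l,\ x : D \der A : \U,\\
  \vec l_0,\ \vec l_1,\ p : (k:\DD) \to D(\vec l_k) \der
  c : \Cyl(\lambda k.\,A(\vec l_k, p\,k)),
\end{gather*}
with no other names or variables.  It adds an element
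$\code(\vec r,d) : \Sp$, in any context, for directed terms $\vec r$
and $d : D(\vec r)$, with
\begin{equation}
  \label{eq:code}
  \begin{aligned}
    \El\,(\code(\vec r,d)) &= A(\vec r,d),\\
    \cov^k (\code(\vec r,d)) &=
    c(\vec r(k0),\ \vec r(k1),\ \lambda k.\,d).
  \end{aligned}
\end{equation}
The last equation is well typed by~\eqref{eq:linear}.  A declaration
may use $\Sp$ and the codes of earlier declarations.  We fix an
arbitrary finite list of declarations, and call the resulting theory
\emph{directed cubical type theory}.  Six declarations suffice for
Section~\ref{sec:dua}.

\section{Computability Predicates}
\label{sec:computability}

Fix a small model $\M$ of directed cubical type theory.  A
\emph{closed} type or term \emph{at stage $I$} is one that depends only
on the names in $I$.  We first recall the predicates of~\cite{CHS} and
then define the new ones.  The metatheory is that of~\cite{CHS}, a
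constructive set theory with Grothendieck universes.

A \emph{computable type} at stage $I$ is a closed type $A$ with the
following data.
\begin{enumerate}
\item For each $f \co J \to I$ and each closed term $a$ of $Af$, a set
  of \emph{witnesses} for $a$, on which name substitutions act
  functorially.  A term together with a witness is called a
  \emph{computable term}.  A computable term \emph{over} $J,\phi$ is a
  compatible family of these, indexed by the $g \co K \to J$ with
  $\phi g = 1$.
\item For each $f \co (J,i) \to I$, each $\phi \in \FF(J)$, and
  computable terms $u$ over $J,i,\phi$ and $u_0$ at stage $J$ that
  agree on $\phi$ at $i=0$, a witness for
  $\comp^i\,(Af)\,[\phi \mapsto u]\,u_0$.  It is natural in $J$, and
  equal to the witness for $u(i1)$ if $\phi = 1$.
\end{enumerate}
A computable context carries a presheaf of witnesses for its closed
substitutions.  A computable type or term in such a context assigns,
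naturally, the above data to its instance along each computable
substitution.

\begin{theorem}[Coquand, Huber, and Sattler~\cite{CHS}]
  \label{thm:chs}
  Suppose that the base category has finite products and that $\II$ is
  a representable De Morgan algebra with $0 \neq 1$.  Suppose that
  $\FF$ is a dominance of levelwise decidable propositions which
  contains the endpoint equations and is closed under disjunction and
  quantification over $\II$.  Then the computable contexts, types, and
  terms over a model $\M$ of cubical type theory form a model $\M^*$,
  and forgetting witnesses is a strict morphism $\M^* \to \M$.  In
  $\M^*$:
  \begin{enumerate}
  \item a witness for $u : \N$ is an $n \in \NN$ with $u = \suc^n 0$,
    and zero and successor act on witnesses as they do on $\NN$;
  \item a witness for $A : \U_n$ makes $A$ a computable type with
    witness sets in the $n$th Grothendieck universe.
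  \end{enumerate}
\end{theorem}

This is the model by which they prove strict canonicity.  Our name
contexts satisfy its hypotheses.  Products are given by concatenation.
A formula $\phi$ is the join of the faces $\alpha$ below it, and
$\phi f = 1$ holds exactly when $f$ factors through the inclusion
$\bar\alpha$ of one of them.  So $\phi$ is determined by a decidable
sieve.  If $\psi$ is a formula defined on $\phi$, their dependent
conjunction is $\bigvee_{\alpha \le \phi} (\alpha \land \psi\bar\alpha)$.
Finally, quantification over $\II$ is given by $\forall i$.

It remains to interpret the new operations.  Substitution and equality
in $\M^*$ are pointwise.  So it is enough to define each operation on
closed computable arguments, naturally in the stage and lying over the
operation of $\M$, and to check the equations there.  We use the same
symbol for an operation and for its action on computable terms.

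\begin{lemma}
  \label{lem:products}
  The two directed products extend to $\M^*$.
\end{lemma}
\begin{proof}
  A witness for $w : (k:\DD) \to A$ at stage $J$ is a witness for
  $w\,k$ at stage $J,k$.  A witness for $w : [\theta] \to A$ is a
  compatible family of witnesses for the values of $wg$, where
  $\theta g = 1$.  Abstraction and application are then mutually
  inverse on computable terms, and the size of the witness sets does
  not increase.

  We take the witness for a composition from the right-hand side of its
  equation.  This uses composition for $A$ at stage $J,k$ in the first
  case.  In the second case it uses composition for $A$ along each $g$
  with $\theta g = 1$, which is possible as $\theta$ does not mention
  the name $i$.  Naturality and the condition for $\phi = 1$ are
  inherited from $A$, and the equations hold by construction.
\end{proof}

In particular $\Cyl(T)$ is a computable type for every computable line
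$T$, and $\link$ acts on computable terms, because neither involves
$\Sp$.  We can now give the main definition.

\begin{definition}
  \label{def:S}
  Let $X : \Sp$ be closed at stage $I$.  A witness for $X$ consists of:
  \begin{enumerate}
  \item a computable term $E : \U$ lying over $\El\,X$;
  \item for every $f \co (J,k) \to I$, a computable term
    $\kappa_f : \Cyl(\lambda k.\,Ef)$ at stage $J$ lying over
    $\cov^k(Xf)$.
  \end{enumerate}
  We require the \emph{coherence condition}
  \begin{equation}
    \label{eq:coherence}
    \kappa_f\,g = \kappa_{f(g,k/k)} \qquad \text{for all } g \co K \to J.
  \end{equation}
  A substitution $h$ acts by sending $(E,\kappa)$ to
  $(Eh,\ f \mapsto \kappa_{hf})$.
\end{definition}

These witness sets have the same size as those of $\U$.  The definition
is not circular, since it refers only to the predicates for $\U$ and
$\Cyl$.  For a computable $X$ with witness $(E,\kappa)$ we put
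$\El\,X = E$.  If its stage is $I,k$, we put $\cov^k X = \kappa_{\id}$.

\begin{lemma}
  \label{lem:observe}
  The operations $\El$ and $\cov^k$ are natural in the stage.  A
  witness for $X$ at stage $I$ is determined by the computable terms
  $\El\,X$ and $\cov^k(Xf)$, for $f \co (J,k) \to I$.
\end{lemma}
\begin{proof}
  Naturality of $\El$ is clear.  By the definition of the action,
  $\cov^k(Xf) = \kappa_f$, which proves the second claim.  At stage
  $I,k$ it also gives, using~\eqref{eq:coherence},
  \[
    \cov^k(X(g,k/k)) = \kappa_{(g,k/k)} = \kappa_{\id}\,g
    = (\cov^k X)\,g. \qedhere
  \]
\end{proof}

\section{Soundness}
\label{sec:soundness}

The goal of this section is the following theorem, from which
canonicity follows.

\begin{theorem}[Soundness]
  \label{thm:soundness}
  $\M^*$ is a model of directed cubical type theory, and
  $\M^* \to \M$ is a strict morphism of such models.
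\end{theorem}

We have to give witnesses for the three ways of building elements of
$\Sp$.  Each time, $E$ comes from the equation for $\El$, and
$\kappa_f$ comes from the equation for $\cov^k$ applied to the
arguments restricted along $f$.  What needs checking is that the result
is coherent, and that it agrees with the given witness whenever a
substitution makes the element collapse to one of its arguments.

\begin{lemma}
  \label{lem:comp}
  Compositions in $\Sp$ are computable and satisfy~\eqref{eq:comp}.
  Thus $\Sp$ is a computable type.
\end{lemma}
\begin{proof}
  Let $u : \Sp$ be computable over $I,i,\phi$, and let $u_0 : \Sp$ be
  computable at stage $I$ and agree with $u(i0)$ on $\phi$.  Then
  $W = \fil^i\,\U\,[\phi \mapsto \El\,u]\,(\El\,u_0)$ is computable.
  Put $E = W(i1)$.

  Let $f \co (J,k) \to I$, extended to fix $i$, and let
  $\delta = \forall k.(\phi f)$.  If $g \co K \to J$ satisfies
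  $\delta g = 1$, then $\phi f(g,k/k) = 1$.  Hence $\cov^k(uf)$ is a
  computable term over $J,i,\delta$.  Its type is
  $\Cyl(\lambda k.\,Wf)$, since $W$ restricts to $\El\,u$ on $\phi$.  At
  $i=0$ it agrees with $\cov^k(u_0 f)$.  So we can put
  \[
    \kappa_f = \comp^i\,\Cyl(\lambda k.\,Wf)\,
    [\delta \mapsto \cov^k(uf)]\,(\cov^k(u_0 f)).
  \]
  By~\eqref{eq:comp} in $\M$, the terms $E$ and $\kappa_f$ lie over the
  required terms.  All operations in $\kappa_f$, including $\forall k$,
  commute with substitutions for $J$, which
  gives~\eqref{eq:coherence}.  Since $\kappa_f$ depends only on the
  arguments restricted along $f$, the witness is natural in $I$.  The
  equations~\eqref{eq:comp} hold in $\M^*$ by the definition of $E$
  and by the case $f = \id$.

  Suppose $\phi = 1$.  Then $E = \El\,(u(i1))$.  Also $\delta = 1$ for
  every $f$, so $\kappa_f = \cov^k(u(i1)f)$.  By
  Lemma~\ref{lem:observe}, our witness is that of $u(i1)$.
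\end{proof}

\begin{lemma}
  \label{lem:lift}
  The operation $\lift$ extends to $\M^*$ and satisfies its equations.
\end{lemma}
\begin{proof}
  Let $X_0$, $X_1$, and $P$ be computable at stage $I$, and let
  $s \in \II(I)$.  Put $E = P\,s$.  For $f \co (J,k) \to I$ we have
  $sf \in \II(J,k) = \II(J)$, and we put
  \[
    \kappa_f = \link^i(\lambda k.\,(Pf)\,i;\
    \cov^k(X_0 f),\ \cov^k(X_1 f))(i/sf).
  \]
  As in the previous proof, this is a witness, it is natural in $I$,
  and~\eqref{eq:lift} holds.  Suppose $s = e$ with $e \in \{0,1\}$.
  Then $E = \El\,X_e$, and $\kappa_f = \cov^k(X_e f)$ by the endpoint
  equations of $\link$.  By Lemma~\ref{lem:observe}, the witness is
  that of $X_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soundness}]
  Theorem~\ref{thm:chs} and Lemmas~\ref{lem:products},
  \ref{lem:observe}, \ref{lem:comp}, and~\ref{lem:lift} cover
  everything except the codes.  We treat these by induction on the list
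  of declarations.

  Suppose that $\M^*$ interprets the declarations preceding $(D,A,c)$,
  compatibly with $\M$.  The initial model of the theory with those
  declarations maps to $\M^*$, and the composite with $\M^* \to \M$ is
  its unique map to $\M$.  Hence $D$, $A$, and $c$ have computable
  interpretations lying over their interpretations in $\M$.

  Let $\vec r$ be directed terms and let $d : D(\vec r)$ be computable
  at stage $I$.  Put $E = A(\vec r,d)$ and
  \[
    \kappa_f = c((\vec r f)(k0),\ (\vec r f)(k1),\ \lambda k.\,df).
  \]
  Equation~\eqref{eq:linear} shows that $\lambda k.\,df$ is a
  computable term of the type expected by $c$, and that $\kappa_f$ has
  type $\Cyl(\lambda k.\,Ef)$.  Coherence is the naturality of $c$.
  Naturality in $I$ and the equations~\eqref{eq:code} follow as before.
  A code has no further equations.
\end{proof}

We write $\num n$ for $\suc^n 0$.

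\begin{corollary}[Canonicity]
  \label{cor:canonicity}
  Let $I$ be a context of ordinary and directed names.  If
  $I \der u : \N$ in directed cubical type theory, then
  $I \der u = \num n : \N$ for a unique $n \in \NN$.
\end{corollary}
\begin{proof}
  Take $\M$ to be the initial model.  By Soundness there is a morphism
  $\M \to \M^*$, and by initiality it is a section of $\M^* \to \M$.
  It assigns to $u$ a witness, which is an $n$ with $u = \num n$.  The
  witness assigned to $\num n$ is $n$, and equal terms receive equal
  witnesses.  So $n$ is unique.
\end{proof}

\begin{corollary}[Consistency]
  \label{cor:consistency}
  Closed terms of $\N$ that are path equal are judgmentally equal.  In
  particular, $\num 0 \approx \num 1$ has no closed inhabitant.
\end{corollary}
\begin{proof}
  If $p : u \approx v$ is closed, then $p\,i$ equals a numeral in the
  context extended by $i$.  Now substitute $0$ and $1$ for $i$, and use
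  uniqueness for the last claim.
\end{proof}

\begin{corollary}
  \label{cor:model}
  Presheaves on name contexts, with types interpreted as families with
  a composition structure, form a model of directed cubical type
  theory.
\end{corollary}
\begin{proof}
  Apply Soundness to the terminal model.  There every type has exactly
  one term, so only the witnesses remain.
\end{proof}

\section{Directed Univalence}
\label{sec:dua}

We now work inside the theory.  For a line $X : \DD \to \Sp$, let
$(B,\tau)$ be given by $\cov^k X_k$, and put
\[
  \tau^X_k = \tau_1^{-1} \circ \tau_k : \El\,X_k \to \El\,X_1.
\]
This map is $k$-local.  By Lemma~\ref{lem:shape}, $\tau^X_0$ is the
transport of the covariant line $\El \circ X$.  Taking a constant line
shows that $\El\,X$ is discrete for every $X : \Sp$.

\begin{lemma}
  \label{lem:univalent}
  $\Sp$ is univalent: the canonical map
  $(X \approx Y) \to (\El\,X \simeq \El\,Y)$ is an equivalence.
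\end{lemma}
\begin{proof}
  The action of $\El$ on paths has a section, which sends $P$ to
  $\langle i \rangle\,\lift\,X\,Y\,P\,i$.  So
  $(Y:\Sp) \times (\El\,X \approx \El\,Y)$ is a retract of
  $(Y:\Sp) \times (X \approx Y)$, and hence contractible.  Therefore
  the action of $\El$ on paths is an equivalence.  Now use the
  univalence of $\U$.
\end{proof}

\begin{lemma}
  \label{lem:closure}
  There are declarations providing codes for the following types.
  \begin{enumerate}
  \item Any given closed discrete type in $\U$.
  \item $(x : \El\,X) \times \El\,(P\,x)$, for $X : \Sp$ and
    $P : \El\,X \to \Sp$.
  \item $x \approx y$, for $X : \Sp$ and $x,y : \El\,X$.
  \item $[l=0] \to \El\,X$, for $l : \DD$ and $X : \Sp$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $D$ to be the $\Sigma$-type of the listed parameters other than
  $l$; in (1) take a dummy parameter in $\N$.  We must show that the
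  family is a cylinder along a generic line of parameters.  Each such
  proof is the term $c$ of the declaration.

  \case\ (1).  The line is constant, and we take the identity for
  $\tau_k$.

  \case\ (2).  Let $(X_k,P_k)$ be the line.  By Lemma~\ref{lem:shape}
  we may replace $\El\,X_k$ by
  $V_k = (b:B) \times ([k=0] \to F\,b)$, and regard $P_k$ as a map
  $V_k \to \Sp$.  Let $x = (b,\xi) : V_k$.  Restricting $\xi$ gives
  elements $x{\uparrow}m : V_{k \lor m}$ with
  \[
    x{\uparrow}k = x \qquad \text{and} \qquad
    x{\uparrow}1 = (b,\star).
  \]
  Consider the line $Q_m = P_{k \lor m}(x{\uparrow}m)$ in $\Sp$.  The
  map $\tau^Q_m$ is $m$-local.  Substituting $k$ for $m$ we obtain a
  $k$-local map
  \[
    t_x : \El\,(P_k\,x) \to \El\,(P_1(b,\star)).
  \]
  Send $(x,y)$ to $(b,\,t_x\,y)$ in
  $(b:B) \times \El\,(P_1(b,\star))$.  This type is discrete and does
  not depend on $k$.  The map is the composite of
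  $(x,y) \mapsto (x,t_x\,y)$, whose fibers are those of the $t_x$, and
  of the map forgetting $\xi$, whose fibers are $[k=0] \to F\,b$.  So
  it is $k$-local by Lemma~\ref{lem:local}.

  \case\ (3).  Let $(X_k,x_k,y_k)$ be the line, and write $\tau_k$ for
  $\tau^X_k$.  The action on paths
  \[
    (x_k \approx y_k) \to (\tau_k\,x_k \approx \tau_k\,y_k)
  \]
  is $k$-local, since its fibers are path types in a fiber of $\tau_k$.
  As $\El\,X_1$ is discrete, the codomain is equivalent to
  $\tau_0\,x_0 \approx \tau_0\,y_0$.  This type is discrete and does
  not depend on $k$.

  \case\ (4).  The line is $[\theta_k] \to Y_k$, where
  $Y_k = \El\,X_k$ and
  \[
    \theta_k = (l_0 \lor (k \land l_1) = 0)
    = (l_0 = 0) \land ((k=0) \lor (l_1=0)).
  \]
  Let $\theta$ be $\theta_k$ at $k=1$.  Then
  $\theta \le \theta_k \le \theta \lor (k=0)$.  Consider the composite
  \[
    ([\theta_k] \to Y_k) \longrightarrow ([\theta] \to Y_k)
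    \longrightarrow ([\theta] \to Y_1)
  \]
  of restriction and of $\tau^X_k$ applied pointwise.  By
  Lemma~\ref{lem:local}, the codomain is discrete and the second map is
  $k$-local.  The fiber of the first map over $v$ is
  \[
    M = (w : [\theta_k] \to Y_k) \times ([\theta] \to w \approx v).
  \]

  We claim that a partial element $(w,q)$ of $M$, given on a formula
  $\phi \ge (k=0)$, extends to a total one.  On $\theta$, the pair
  $(w,q)$ is a partial element of the contractible type
  $(y : Y_k) \times (y \approx v)$.  Composing from the center along
  the contraction extends it to an element $(y,q')$ defined on all of
  $\theta$.  Because $\theta_k \le \theta \lor \phi$, the system
  $[\phi \mapsto w,\ \theta \mapsto y]$ is defined on $\theta_k$.
  Together with $q'$ it is the required extension.

  For $\phi = (k=0)$ the claim gives a map
  $\rho : ([k=0] \to M) \to M$, and $\rho(\eta\,z) = z$ holds on
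  $(k=0)$.  So we can apply the claim again, to the system
  \[
    [(k=0) \mapsto z,\ (i=0) \mapsto \rho(\eta\,z),\ (i=1) \mapsto z],
  \]
  and obtain $\rho(\eta\,z) \approx z$.  Hence $M$ is $k$-local by
  Lemma~\ref{lem:local}.
\end{proof}

No additional rule is needed to put the natural numbers in $\Sp$.

\begin{lemma}
  \label{lem:nat}
  $\N$ is discrete, and so has a code.
\end{lemma}
\begin{proof}
  The contractible type $\num 0 \approx \num 0$ and the empty type
  $\num 0 \approx \num 1$ are discrete, so they have codes.  From these,
  double recursion defines $e : \N \to \N \to \Sp$ with
  $\El\,(e\,a\,b) \simeq (a \approx b)$.  For $\beta : \DD \to \N$, the
  line $\lambda k.\,\El\,(e\,(\beta\,k)\,(\beta\,0))$ is covariant and
  inhabited at $0$.  So it has a section, and
  $\beta\,k \approx \beta\,0$ for all $k$.
\end{proof}

Given $X,Y : \Sp$ and $t : \El\,X \to \El\,Y$,
Lemma~\ref{lem:closure} yields a line $\dua\,t : \DD \to \Sp$ with
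\[
  \El\,(\dua\,t\,k) = (b : \El\,Y) \times ([k=0] \to \fib(t,b)).
\]
Define
$\Hom(X,Y) = (Z : \DD \to \Sp) \times (Z_0 \approx X) \times
(Z_1 \approx Y)$.

\begin{theorem}[Directed Univalence]
  \label{thm:dua}
  The map $Z \mapsto (Z_0,Z_1,\tau^Z_0)$ is an equivalence
  \[
    (\DD \to \Sp) \simeq
    (X : \Sp) \times (Y : \Sp) \times (\El\,X \to \El\,Y).
  \]
  Hence transport gives equivalences
  $\fun : \Hom(X,Y) \simeq (\El\,X \to \El\,Y)$.
\end{theorem}
\begin{proof}
  We show that $\dua$ is an inverse.  For a line $Z$,
  Lemma~\ref{lem:shape} gives
  $\El\,Z_k \simeq \El\,(\dua\,\tau^Z_0\,k)$ for all $k$.  By
  Lemma~\ref{lem:univalent} and function extensionality,
  $Z \approx \dua\,\tau^Z_0$.

  Conversely, let $t : \El\,X \to \El\,Y$ and $Z = \dua\,t$.  The first
  projections $\pi_k : \El\,Z_k \to \El\,Y$ make $\El \circ Z$ a
  cylinder.  By Lemma~\ref{lem:prop} this is the structure given by
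  $\cov$, so $\pi_1 \circ \tau^Z_0 \approx \pi_0$.  Now $\pi_1$ is an
  equivalence, and $\pi_0$ corresponds to $t$ under
  $\El\,Z_0 \simeq (b : \El\,Y) \times \fib(t,b) \simeq \El\,X$.  Thus
  $\tau^Z_0$ and $t$ are isomorphic as arrows, and the two triples are
  path equal by Lemma~\ref{lem:univalent}.

  The equivalence commutes with the two maps to $\Sp \times \Sp$.
  Passing to fibers gives the last claim.
\end{proof}

We say that $\Sp$ is \emph{Segal} if $\lambda k.\,\Hom(X,Z_k)$ is
covariant for all $X : \Sp$ and all lines $Z$.  In the theory
of~\cite{RS} this is equivalent to the definition by triangles.
Composition of morphisms is then transport in these families, and
identities are constant lines.  An isomorphism is a morphism with a
left and a right inverse.  We say that $\Sp$ is \emph{Rezk complete}
if the canonical map from paths to isomorphisms is an equivalence.

\begin{theorem}
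  \label{thm:rezk}
  $\Sp$ is Segal and Rezk complete, and $\fun$ preserves identities and
  composition.
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:dua}, applied with $k$ in the context, gives an
  equivalence of lines
  $\Hom(X,Z_k) \simeq (\El\,X \to \El\,Z_k)$.  The line on the right is
  covariant because $\El \circ Z$ is, and its transport is composition
  with $\tau^Z_0$.  An equivalence of lines preserves covariance and
  transport.  So $\Sp$ is Segal and $\fun$ preserves composition.
  Transport in a constant covariant line is the identity, so $\fun$
  preserves identities.

  It follows that the isomorphisms from $X$ to $Y$ correspond to the
  functions with a left and a right inverse, that is, to
  $\El\,X \simeq \El\,Y$.  By path induction, the map from paths to
  isomorphisms corresponds to the map of Lemma~\ref{lem:univalent}.
\end{proof}

All of these proofs are terms of the theory, so
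Corollary~\ref{cor:canonicity} applies to any number computed from
them.  For example, let $t : \N \to \N$ be closed.  Transporting
$\num n$ along $\fun^{-1}\,t$ gives a term which is path equal to
$t\,\num n$, and hence judgmentally equal to it by
Corollary~\ref{cor:consistency}.  Note also that the direction is real:
there is a morphism from the empty type to $\N$, but none in the
opposite direction.

\begin{remark}
  In the universes of~\cite{WL} and~\cite{GWB}, directed univalence is
  proved by showing that every line is equivalent to the glued line of
  its transport function.  Such a line has the form~\eqref{eq:V}.  So
  in those settings the cylinder condition excludes no line of the
  universe.  The difference is that they derive it from a separate
  principle, whereas we carry its proof along with each code.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have given a type theory with a directed univalent universe and
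proved that its equations suffice to evaluate closed natural numbers.
The proof of Soundness used only that $\Cyl$ is a closed,
proposition-valued predicate on lines that does not mention $\Sp$.  It
therefore gives canonicity for the universe classifying any such
predicate.

Several questions remain open.  We have proved canonicity for the
equational theory, but not normalization or decidability of type
checking.  Our directed interval is a distributive lattice, as
in~\cite{WL}; we have not treated the inequality constraints or the
linearity axiom of~\cite{RS}.  Finally, we do not prove inside the
theory that a family which is covariant along all lines is also a
cylinder along all lines.  Such a result would be needed to classify
the representable families of an arbitrary Segal type, and so to obtain
a Yoneda embedding with values in $\Sp$.

\end{document}
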